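\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Var}{\mathsf{V}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\sub}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\qo}{\preccurlyeq}
\newcommand{\nR}{\mathrel{\overline{R}}}
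\newcommand{\nRp}{\mathrel{\overline{R'}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Covering Polarities and\\ Lattice Varieties of Finite Height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A variety of lattices has finite height if it has only finitely many subvarieties. Nation showed that such a variety need not be generated by a finite lattice. This article constructs a lattice with 194 elements whose variety has $2^{\aleph_0}$ covers. It shows that a variety of finite height need not be finitely based, and need not be generated by a lattice of finite width. It also shows that no algorithm decides whether a lattice identity defines a finitely generated variety, or a cover of a given one.
\end{abstract}

\section{Introduction and overview}

\hfill
\begin{minipage}{.55\textwidth}\small
Whenever you have to do with a structure-endowed entity $\Sigma$ try to determine its group of automorphisms.

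\hfill Hermann Weyl
\end{minipage}

\bigskip

We answer here some questions about the lattice varieties that lie immediately above a finitely generated one. One step of the argument is phrased in the relational semantics of non-distributive logics, but the questions belong to pure lattice theory, and we begin with their background.

The varieties of lattices form a distributive lattice $\Lambda$ under inclusion. A variety is \emph{finitely generated} if it is the variety $\Var(L)$ generated by a finite lattice $L$. It has \emph{finite height} if its subvarieties form a lattice of finite length, which by distributivity means that there are finitely many of them. A \emph{cover} of a variety is an immediate successor of it in $\Lambda$. J\'onsson \cite{jons67} proved that a finitely generated variety has finite height, and McKenzie \cite{mcke70} that it is \emph{finitely based}, i.e.\ defined by finitely many identities.

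The lower part of $\Lambda$ has been explored by finding covers, one variety at a time. The variety of the diamond has three \cite{jons68}, and that of the pentagon has sixteen \cite{jons79}. Many further cases are described by Jipsen and Rose \cite{jips92}. This experience supported the \emph{finite height conjecture}, that a finitely generated lattice variety has only finitely many covers, each of them finitely generated. Nation \cite{nati96} refuted it with an infinite subdirectly irreducible lattice that generates a variety of finite height. His construction also gives a finitely generated variety with a countably infinite family of covers.

That left open how much of the good behaviour of finitely generated varieties survives at finite height (see \cite{nati96} and the survey \cite{jips16}). In particular:
\begin{enumerate}[(Q1)]
\item Is every lattice variety of finite height finitely based?
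\item Is every lattice variety of finite height generated by a lattice of finite width?
\item Does a finitely generated lattice variety have only countably many covers?
\item Can the covers of a finitely generated lattice variety be determined by an algorithm?
\end{enumerate}
We know of no earlier answer to any of these. We will give negative answers to all four, using the covers of the variety of a single lattice $K$ with 194 elements.

There are precedents for algebras with more operations. Blok \cite{blok80} found that a finitely generated variety of modal algebras can have $2^{\aleph_0}$ covers, and there are simulation theorems that transfer such phenomena from several modalities to one \cite{krac99}. Within lattice theory, Freese \cite{free80} encoded group presentations in identities of modular lattices, and Herrmann \cite{herr19} applied the Adian--Rabin theorem to the finiteness of finitely presented modular lattices. The particular difficulty of (Q1)--(Q4) is that an encoding must keep control of \emph{every} sublattice. One that forgets part of the encoded structure has to fall into a fixed finitely generated variety.

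We express one step of this control using Goldblatt's notion of a bounded morphism between polarities \cite{gold19}. Its guiding idea is that the back and forth conditions of modal logic should be imposed on the \emph{complement} of the polarity relation, and that they then give rise to lattice homomorphisms. We take a Kripke-style frame, consisting of a poset with a group action, and write it into the complement of the order relation of a finite lattice $F$. The result resembles a covering space, in which the group acts by transport around cycles in $F$. We choose $F$ so that each of these cycles generates it. Over a proper sublattice of $F$ there are then no cycles, and the polarity is covered by images of a single finite one under bounded morphisms (Theorem \ref{untwist}).

It follows that the non-trivial varieties of bounded distributive lattices with three automorphisms form a lattice isomorphic to an interval of $\Lambda$ whose bottom is $\Var(K)$ (Theorem \ref{interval}). The top of the interval is finitely based (Theorem \ref{basis}). Letting the automorphisms translate a dense subgroup of the real line gives $2^{\aleph_0}$ covers of $\Var(K)$, none of them finitely based (Theorem \ref{covers}). A simple group gives a cover that is not generated by a lattice of finite width (Theorem \ref{width}). It is undecidable whether an identity defines a cover of $\Var(K)$, or indeed $\Var(K)$ itself (Theorem \ref{undec}). As a further application we obtain a lattice variety with no independent basis of identities (Theorem \ref{indep}).

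The last section comments on the finite height conjecture for modular lattices, which is not settled here.

\section{Polarities and bounded morphisms}

Lattice terms and lattice varieties use only the operations $\land$ and $\lor$. An inequality $s\leq t$ is regarded as the equation $s\land t=s$. The \emph{width} of a lattice is the supremum of the sizes of its antichains. We use \emph{J\'onsson's Lemma} \cite{jons67}: a subdirectly irreducible member of the variety generated by a class of lattices is a homomorphic image of a sublattice of an ultraproduct of members of the class. Subdirectly irreducible lattices are understood to be non-trivial.

A \emph{polarity} $P=(X,Y,R)$ consists of two sets and a relation $R\sub X\times Y$. We write $x\nR y$ when $xRy$ fails. A subset of $X$ is \emph{stable} if it has the form $\{x: xRy\text{ for all }y\in Y_0\}$ for some $Y_0\sub Y$. Under inclusion the stable sets form a complete lattice $P^+$. This lattice can be recognised by the basic theorem of Formal Concept Analysis \cite[Theorem 3]{gant99}: a complete lattice $L$ is isomorphic to $P^+$ if there are maps $\gamma\colon X\to L$ with join-dense image and $\mu\colon Y\to L$ with meet-dense image such that
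\begin{equation}\label{fca}
xRy\quad\text{iff}\quad \gamma(x)\leq\mu(y).
\end{equation}
Put $x\qo_1x'$ if $xRy$ implies $x'Ry$ for all $y$, and $y\qo_2y'$ if $xRy$ implies $xRy'$ for all $x$. When \eqref{fca} holds,
\begin{equation}\label{quasi}
\gamma(x')\leq\gamma(x)\text{ implies }x\qo_1x',\qquad
\mu(y)\leq\mu(y')\text{ implies }y\qo_2y'.
\end{equation}
The following is \cite[Definition 8]{gold19}, stated contrapositively.

\begin{definition}
A \emph{bounded morphism} from $P$ to $P'=(X',Y',R')$ is a pair of maps $\al\colon X\to X'$ and $\be\colon Y\to Y'$, isotone for $\qo_1$ and $\qo_2$ respectively, such that:
\begin{enumerate}
\item[(1$_R$)] if $x\nR y$, then $\al(x)\nRp\be(y)$;
\item[(2$_R$)] if $x'\nRp\be(y)$, then some $x\in X$ has $x'\qo_1\al(x)$ and $x\nR y$;
\item[(3$_R$)] if $\al(x)\nRp y'$, then some $y\in Y$ has $y'\qo_2\be(y)$ and $x\nR y$.
\end{enumerate}
\end{definition}

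Isotonicity need not be checked separately. For let $x_1\qo_1x_2$ and $\al(x_2)\nRp y'$. Take $y$ as in (3$_R$) for $x_2$. Then $x_1\nR y$, so $\al(x_1)\nRp\be(y)$ by (1$_R$), and hence $\al(x_1)\nRp y'$. Thus $\al(x_1)\qo_1\al(x_2)$. The case of $\be$ is symmetric.

By \cite[Theorem 13]{gold19}, a bounded morphism induces a lattice homomorphism $A\mapsto\al\inv A$ from $(P')^+$ to $P^+$. An equivalent notion of morphism, concept continuity, was studied earlier by Ern\'e; see \cite[Remark 12]{gold19}.

\begin{lemma}\label{cover}
Let $\al_j,\be_j\colon P_j\to P$ be bounded morphisms for $j\in J$, such that the images of the maps $\al_j$ cover $X$. Then $P^+$ embeds into $\prod_JP_j^+$.
\end{lemma}
\begin{proof}
The map $A\mapsto(\al_j\inv A:j\in J)$ is a homomorphism. If two stable sets differ at a point $\al_j(x)$, then their preimages under $\al_j$ differ at $x$.
\end{proof}

\section{Frames with a group action}

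Fix an integer $k\geq3$, and let $\Gamma$ be the free group on generators $\sg_i$ for $i\in\ZZ_k$. A \emph{$\Gamma$-lattice} is a bounded distributive lattice on which $\Gamma$ acts by automorphisms. These form a finitely based variety in the operations $\land,\lor,0,1,\sg_i,\sg_i\inv$, and bases for its subvarieties will be taken relative to it. Every non-trivial $\Gamma$-lattice has the two-element subalgebra $\two$. So there is a least non-trivial variety $\sT=\Var(\two)$, which is defined by the identities $\sg_ix=x$.

A \emph{frame} is a non-empty poset $(W,\qo)$ on which $\Gamma$ acts by order automorphisms. Its upsets form a $\Gamma$-lattice $W^+$, with $gA=\{gw:w\in A\}$. An isotone equivariant surjection $W\to W'$ induces an embedding of $(W')^+$ into $W^+$ by taking preimages.

In the other direction, the prime filters of a non-trivial $\Gamma$-lattice $D$ form a frame $D_+$, ordered by inclusion and with $gw=\{gx:x\in w\}$. The map $x\mapsto\{w:x\in w\}$ embeds $D$ into $(D_+)^+$. Each orbit of $D_+$ is itself a frame. The next lemma is a simple case of the canonicity of distributive lattices with operators \cite{gehr94}.

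\begin{lemma}\label{orbit}
If $D$ is non-trivial, then $\Var(D)$ is generated by the algebras $W^+$, where $W$ ranges over the orbits of $D_+$.
\end{lemma}
\begin{proof}
Intersecting with the orbits embeds $(D_+)^+$, and hence $D$, into the product of these algebras.

Conversely, suppose that an identity fails in $W^+$, its two sides differing at a point $w_0$ when the variables take values $A_1,\dots,A_n$. Every term is equivalent to a combination, by $\land,\lor,0,1$, of variables prefixed by elements of $\Gamma$. So the failure depends only on the intersections of the $A_j$ with some finite $W_0\sub W$. For $w\in A_j\cap W_0$ and $w'\in W_0\setminus A_j$ we have $w\not\sub w'$, so we can choose $x_{ww'}\in w\setminus w'$. The element $x_j=\bigvee_w\bigwedge_{w'}x_{ww'}$ belongs to exactly those members of $W_0$ that are in $A_j$. Hence the identity fails in $D$ at $x_1,\dots,x_n$.
\end{proof}

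For a quotient $G$ of $\Gamma$, let $\sA_G$ be the variety of $\Gamma$-lattices whose action factors through $G$. It is defined by the identities $gx=x$, with $g$ ranging over any set of defining relators for $G$. Viewing $G$ as a discretely ordered frame under left multiplication, we obtain a member $G^+$ of $\sA_G$ on which $G$ acts faithfully. So quotients with different kernels give different varieties.

We will use several times that an order automorphism $g$ of finite order cannot have $gx<x$ or $x<gx$.

\section{A rigid plane}

Take \emph{points} $p_{ij}$ and $q_{ij}$ for $i\in\ZZ_k$ and $j\in\ZZ_9$, and the following \emph{lines}:
\begin{align*}
\ell_{ij}&=\{p_{ij},\,p_{i,j+1},\,q_{ij},\,q_{i,j+2}\}, & h&=\{p_{i0}:i\in\ZZ_k\},\\
m_{ij}&=\{p_{i,j+1},\,p_{i,j+3},\,p_{i+1,j}\}, & h'&=\{p_{00},\,p_{04}\}.\\
m'_{ij}&=\{p_{i,j+2},\,p_{i,j+5},\,p_{i+1,j}\},
\end{align*}
The set $\{p_{ij}:j\in\ZZ_9\}$ is called \emph{row} $i$.

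Two distinct points lie on at most one line. Within a row, the differences $\pm1,\pm2,\pm3,\pm4$ of second indices occur on the lines of types $\ell,m,m',h'$ respectively, and a pair determines its line. For $p_{ij'}$ and $p_{i+1,j}$, the difference $j'-j$ is $1$ or $3$ on $m_{ij}$, is $2$ or $5$ on $m'_{ij}$, and is $0$ on $h$. There is no ambiguity about which row comes first, as $k\geq3$. Other pairs of rows are linked only by $h$. Finally, $q_{ij}$ lies only on $\ell_{ij}$ and $\ell_{i,j-2}$, and these have no other common point.

Consequently the points and lines, ordered by incidence and with bounds $0$ and $1$ added, form a lattice $F$. It has $45k+4$ elements. Put
$$
C=\{p_{ij},\ell_{ij}:i\in\ZZ_k,\ j\in\ZZ_9\}\cup\{h\},\qquad B=F\setminus C.
$$
Then $C$ is a convex subset of $F$, with $18k+1$ elements and no three-element chain. We view it as a graph whose edges are the pairs $c<d$. This graph consists of the $k$ disjoint cycles
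$$
p_{i0},\ \ell_{i0},\ p_{i1},\ \ell_{i1},\ \dots,\ p_{i8},\ \ell_{i8},\ p_{i0},
$$
together with a vertex $h$ adjacent to each $p_{i0}$. It has no other cycles, and deleting the edges $p_{i0}<\ell_{i0}$ leaves a spanning tree.

A \emph{tolerance} of $F$ is a reflexive and symmetric sublattice of $F^2$.

\begin{lemma}\label{plane}
\begin{enumerate}[\rm(1)]
\item Each row generates $F$.
\item The only automorphism of $F$ is the identity.
\item For each $a\in F$ there is a unary polynomial $\chi_a$ of $F$ such that $\chi_a(y)=1$ if $a\leq y$, and $\chi_a(y)=0$ otherwise.
\item Every tolerance of $F$ other than equality contains $(0,1)$. In particular $F$ is simple, and so is not distributive.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The lines $m_{ij}$ and $m'_{ij}$ are joins of points of row $i$, and their meet is $p_{i+1,j}$. So one row generates all rows. Every line is the join of two points from the rows, each $q_{ij}$ is the meet of two lines, and $0$ and $1$ are the meet and join of all points.

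(2): The only line with exactly two points is $h'$. Its points $p_{00}$ and $p_{04}$ lie on ten and nine lines respectively, so any automorphism fixes both. The $q_{ij}$ are the points that lie on exactly two lines, and the $\ell_{ij}$ are the lines through such points. So an automorphism preserves the graph on the $p_{ij}$ in which adjacency means lying on a common line of type $\ell$. In that graph row $0$ is a component and is a cycle of length nine. A symmetry of an odd cycle that fixes two vertices is trivial. Hence row $0$ is fixed pointwise, and (1) applies.

(3): A point lies on at most two of the nine lines $\ell_{0j}$. So for any points $p,p'$ we can choose a line $\ell(p,p')$ through neither. Put
$$
\chi_p(y)=\bigvee\nolimits_{p'}\big(((y\land p)\lor\ell(p,p'))\land p'\big),
$$
where $p'$ ranges over all points. If $p\leq y$, this is the join of all points, and otherwise it is $0$. Every element of $F$ is the join of the points below it, so we can take $\chi_a=\bigwedge_{p\leq a}\chi_p$, with $\chi_0$ the constant $1$.

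(4): Tolerances are preserved by polynomials. If one contains $(b,a)$ with $a\nleqslant b$, then it contains $(\chi_a(b),\chi_a(a))=(0,1)$.
\end{proof}

\section{Covering polarities}

For $c\leq d$ in $C$, define $\tau_{cd}\in\Gamma$ to be $\sg_i$ if $(c,d)=(p_{i0},\ell_{i0})$, and to be the identity in all other cases. If $c\leq d\leq d'$ in $C$, then $c=d$ or $d=d'$, so $\tau_{dd'}\tau_{cd}=\tau_{cd'}$.

Given a $\Gamma$-lattice $D$, let
$$
F[D]=B\cup(C\times D),
$$
and let $\pi\colon F[D]\to F$ fix $B$ and send $(c,\xi)$ to $c$. On $C\times D$ put
$$
(c,\xi)\leq(d,\eta)\quad\text{iff}\quad c\leq d\text{ and }\tau_{cd}\xi\leq\eta.
$$
When at least one of $e,e'$ is in $B$, put $e\leq e'$ iff $\pi e\leq\pi e'$. The convexity of $C$ makes this a partial order.

It is a lattice order. To find $e\lor e'$, let $a=\pi e\lor\pi e'$. If $a\in B$, then $e\lor e'=a$. If $a\in C$, then $e\lor e'=(a,\xi\lor\xi')$, where $\xi=\tau_{ca}\eta$ if $e=(c,\eta)$ and $\xi=0$ if $e\in B$, and $\xi'$ is obtained from $e'$ in the same way. Meets are dual. The same description gives arbitrary joins and meets when $D$ is complete. Thus $\pi$ is a homomorphism whose fibres are distributive intervals.

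Write $0_a$ and $1_a$ for the least and greatest elements of the fibre over $a$, so that $0_a=1_a=a$ for $a\in B$. The map $a\mapsto0_a$ preserves joins, $a\mapsto1_a$ is isotone, and $1_a\leq0_b$ whenever $a<b$ and $a,b$ are not both in $C$. For $c<d$ in $C$ we have
\begin{equation}\label{transport}
(c,\xi)\lor0_d=(d,\tau_{cd}\xi),\qquad (d,\eta)\land1_c=(c,\tau_{cd}\inv\eta).
\end{equation}

A homomorphism $D\to D'$ induces a homomorphism $F[D]\to F[D']$, which is injective or surjective if the given one is. For a non-empty family, $F[\prod D_j]$ embeds into $\prod F[D_j]$. Since $F$ is finite, an ultraproduct of lattices $F[D_j]$ is isomorphic to $F[D]$, by an isomorphism respecting $\pi$, where $D$ is the corresponding ultraproduct of the $D_j$. Now define
$$
K=F[\two],\qquad \sK=\Var(K).
$$
The lattice $K$ has $63k+5$ elements, which is $194$ when $k=3$.

\begin{remark}[\bf Sources of the construction]
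The lattice $K$ results from $F$ by Day's doubling of a convex set \cite{day92}. The idea of inflating elements of a finite lattice, so that a cycle of perspectivities moves the elements of a block, comes from Nation's counterexample \cite{nati96}. Generalised doubling is also used by Freese, McNulty and Nation \cite{free02}. What is added here is that the blocks carry an arbitrary group action, and that the base lattice is rigid and generated by each of the cycles.
\qed
\end{remark}

Let $W$ be a frame, and let $E$ be a sublattice of $F$ containing $0$ and $1$. The \emph{covering polarity} $P(E,W)$ has
$$
X=Y=E\cup((E\cap C)\times W).
$$
We again write $\pi$ for the projection of this set onto $E$. The polarity relation is specified through its complement: $x\nR y$ iff either
\begin{enumerate}[(i)]
\item $\pi x\nleqslant\pi y$, or
\item $x=(c,w)$ and $y=(d,w')$, with $c\leq d$ and $\tau_{cd}w\qo w'$.
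\end{enumerate}

\begin{lemma}\label{stable}
$P(E,W)^+$ is isomorphic to the sublattice $\pi\inv E$ of $F[W^+]$.
\end{lemma}
\begin{proof}
The lattice $\pi\inv E$ is complete. For $a\in E$ put $\gamma(a)=0_a$ and $\mu(a)=1_a$, and let
$$
\gamma(c,w)=(c,\{w':w\qo w'\}),\qquad \mu(c,w)=(c,\{w':w'\not\qo w\}).
$$
Unless both $x$ and $y$ are pairs, $\gamma(x)\leq\mu(y)$ holds iff $\pi x\leq\pi y$. For $c\leq d$, we have $\gamma(c,w)\leq\mu(d,w')$ iff $\tau_{cd}w\not\qo w'$. So \eqref{fca} holds. An element $(c,A)$ is the join of $\gamma(c)$ and the $\gamma(c,w)$ with $w\in A$, and is the meet of $\mu(c)$ and the $\mu(c,w)$ with $w\notin A$. The elements of $E\cap B$ are values of both maps. So the images are join-dense and meet-dense respectively.
\end{proof}

\begin{lemma}\label{morph}
Let $W,W'$ be frames. Suppose that $f_c\colon W\to W'$ is isotone for each $c\in E\cap C$, and that $f_d(\tau_{cd}w)=\tau_{cd}f_c(w)$ whenever $c<d$ in $E\cap C$. Let $\al=\be$ be the map that fixes $E$ and sends $(c,w)$ to $(c,f_c(w))$. Then $\al,\be$ is a bounded morphism from $P(E,W)$ to $P(E,W')$.
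\end{lemma}
\begin{proof}
(1$_R$): Condition (i) is preserved because $\pi$ is. If $\tau_{cd}w\qo w'$, then $\tau_{cd}f_c(w)=f_d(\tau_{cd}w)\qo f_d(w')$, so (ii) is preserved.

(2$_R$): Let $x'\nRp\be(y)$. If this holds by (i), take $x=\pi x'$. Otherwise $x'=(c,w')$ and $y=(d,w)$ with $\tau_{cd}w'\qo f_d(w)$, and we take $x=(c,\tau_{cd}\inv w)$. Here $w'\qo\tau_{cd}\inv f_d(w)=f_c(\tau_{cd}\inv w)$. In both cases $x\nR y$ and $\gamma(\al(x))\leq\gamma(x')$, so $x'\qo_1\al(x)$ by \eqref{quasi}.

(3$_R$): Let $\al(x)\nRp y'$. If this holds by (i), take $y=\pi y'$. Otherwise $x=(c,w)$ and $y'=(d,w')$ with $f_d(\tau_{cd}w)=\tau_{cd}f_c(w)\qo w'$, and we take $y=(d,\tau_{cd}w)$. In both cases $x\nR y$ and $\mu(y')\leq\mu(\be(y))$, so $y'\qo_2\be(y)$.
\end{proof}

\begin{theorem}\label{untwist}
If $S$ is a sublattice of $F[D]$ with $\pi[S]\ne F$, then $S\in\sK$.
\end{theorem}
\begin{proof}
If $D$ is trivial, then $F[D]\cong F$, which is a homomorphic image of $K$. Otherwise we can suppose that $D=W^+$, by passing to $W=D_+$.

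Let $E=\pi[S]\cup\{0,1\}$. By Lemma \ref{plane}(1), $E$ omits a point of every row, so the graph $E\cap C$ is a forest. Call a family $(w_c:c\in E\cap C)$ of elements of $W$ a \emph{section} if $w_d=\tau_{cd}w_c$ for every edge $c<d$ of this forest. Each $\tau_{cd}$ acts bijectively and there are no cycles, so we can choose $w_c$ freely at one vertex of each component and extend the choice to a section.

A section is a family of maps as in Lemma \ref{morph} whose domain is the one-point frame $\mathbf1$. It therefore gives a bounded morphism $P(E,\mathbf1)\to P(E,W)$, and the images of these morphisms cover $P(E,W)$. By Lemma \ref{cover}, $P(E,W)^+$ embeds into a power of $P(E,\mathbf1)^+$. By Lemma \ref{stable}, $S$ embeds into $P(E,W)^+$, while $P(E,\mathbf1)^+$ embeds into $F[\two]=K$.
\end{proof}

\section{A finite basis}

Let $\sU$ be the variety generated by all the lattices $F[D]$. We are going to show that $\sU$ is finitely based, and to describe its subdirectly irreducible members.

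Take a variable $z_b$ for each $b\in B$, and call these variables \emph{parameters}. A map $\ph$ from $B$ into a lattice assigns values to them, and $t(\ph)$ denotes the resulting value of a term $t$ in the parameters. We say that an equation in the parameters and other variables \emph{holds at} $\ph$ if it holds for all values of the other variables. The inclusion of $B$ into $F[D]$, or into $F$, is denoted $\iota$.

In every $F[D]$ we have
\begin{align*}
1_{p_{i+1,j}}&=m_{ij}\land m'_{ij}, & 0_{p_{ij}}&=1_{p_{ij}}\land0_{\ell_{ij}}, & 0_h&=0_{p_{00}}\lor0_{p_{10}},\\
0_{\ell_{ij}}&=q_{ij}\lor q_{i,j+2}, & 1_{\ell_{ij}}&=1_{p_{ij}}\lor0_{\ell_{ij}}, & 1_h&=1_{p_{00}}\lor0_h.
\end{align*}
So there are terms in the parameters, independent of $D$, whose values at $\iota$ are the elements $0_a$ and $1_a$. We denote these terms by $0_a$ and $1_a$ as well, taking both to be $z_a$ when $a\in B$. In particular $B$ generates $F$ and $K$.

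Replacing each constant $b$ in $\chi_a$ by the term $0_b$ makes $\chi_a(y)$ a term in $y$ and the parameters. The fibres over $0$ and $1$ are singletons. So at $\iota$ in $F[D]$, the value of $\chi_a(y)$ is $1$ if $a\leq\pi y$, and is $0$ otherwise.

The next lemma gives terms that distinguish $\iota$ from all other assignments.

\begin{lemma}\label{uv}
There are terms $u,v$ in the parameters such that $u\leq v$ holds in all lattices, and in every $F[D]$:
\begin{enumerate}[\rm(1)]
\item $u(\iota)=0$ and $v(\iota)=1$;
\item $u(\ph)=v(\ph)$ for every $\ph\ne\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_0$ and $T_1$ be the sets of terms whose values at $\iota$ in $F$ are $0$ and $1$ respectively. They have these same values in every $F[D]$. It is enough to find $u\in T_0$ and $v\in T_1$ with $v(\ph)\leq u(\ph)$ for all $D$ and all $\ph\ne\iota$, since we can then replace $u$ by $u\land v$.

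Suppose there are no such terms. As $T_0$ is closed under joins and $T_1$ under meets, any finitely many pairs $(u,v)$ have a common counterexample. An ultraproduct then gives a single $D$ and a single $\ph\ne\iota$ in $F[D]$ with
\begin{equation}\label{bad}
v(\ph)\nleqslant u(\ph)\quad\text{for all }u\in T_0\text{ and }v\in T_1.
\end{equation}
Let $S$ be the sublattice generated by the image of $\ph$. Since $B$ generates $F$, the relation
$$
\{(t(\iota),t'(\iota))\in F^2: t(\ph)=t'(\ph)\}
$$
is a tolerance of $F$. It omits $(0,1)$ by \eqref{bad}, so it is equality by Lemma \ref{plane}(4). Hence $t(\ph)\mapsto t(\iota)$ is a well defined homomorphism $f$ from $S$ onto $F$.

Next consider the tolerance $\{(f(e),f(e')):e,e'\in S\text{ and }\pi e=\pi e'\}$. Suppose it contains $(0,1)$, witnessed by $e,e'$. For any $s\in S$, the element $(s\lor(e\land e'))\land(e\lor e')$ lies in the fibre containing $e$, and has the same image under $f$ as $s$. Thus $f$ maps a distributive sublattice of $S$ onto $F$, which is impossible. So this tolerance is also equality, and $f=g\circ\pi$ for some homomorphism $g$ from $\pi[S]$ onto $F$.

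As $F$ is finite, it follows that $\pi[S]=F$ and that $g$ is an automorphism. By Lemma \ref{plane}(2), $g$ is the identity. Then $\pi(\ph(b))=f(\ph(b))=b$ for all $b\in B$, which forces $\ph=\iota$, a contradiction.
\end{proof}

We now show that this kind of alternative can be imposed on subdirectly irreducible lattices by finitely many equations. Given elements $u\leq v$ of a lattice, define
$$
r(x)=(x\lor u)\land v,\qquad s(x,y)=(x\lor u)\land y,\qquad t(x,y)=(x\lor v)\land y.
$$
Call $(u,v)$ a \emph{switch} if the following hold for all $x,y,w$ and each $\circ\in\{\land,\lor\}$, where $a$ abbreviates $s(x,y)$ and $b$ abbreviates $t(x,y)$.
\begin{enumerate}[(S1)]
\item $r(x\circ y)=r(x)\circ r(y)$.
\item $s(a\circ w,b\circ w)=a\circ w$ and $t(a\circ w,b\circ w)=b\circ w$.
\item $(a\lor r(a))\land b=a$ and $(a\lor r(b))\land b=b$.
\end{enumerate}

\begin{lemma}\label{switch}
If $u=v$, or if $u$ and $v$ are the least and greatest elements, then $(u,v)$ is a switch. A subdirectly irreducible lattice has no other switches.
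\end{lemma}
\begin{proof}
If $u=v$, then $r$ is constant and $a=b$. If $u,v$ are the bounds, then $r$ is the identity, $s(x,y)=x\land y$ and $t(x,y)=y$. In both cases (S1)--(S3) are immediate.

Now let $(u,v)$ be any switch. Call the pairs $(s(x,y),t(x,y))$ \emph{special}. They include $(u,v)$, and by (S2) they are closed under joining or meeting both entries with a fixed element. So the equivalence relation $\psi$ that they generate is a congruence containing $(u,v)$. By (S1), the kernel of $r$ is also a congruence.

Suppose that $c\leq d$, $c\mathrel\psi d$ and $r(c)=r(d)$. There is a finite sequence from $c$ to $d$ in which consecutive entries form a special pair in one order or the other. By applying $w\mapsto(w\lor c)\land d$ we can arrange that it lies in $[c,d]$, where $r$ is constant. But (S3) shows that a special pair $(a,b)$ with $r(a)=r(b)$ has $a=b$. Hence $c=d$.

So $\psi\cap\ker r$ is equality. In a subdirectly irreducible lattice it follows that either $u=v$ or $r$ is injective. In the second case $r$ is the identity, because $r(r(x))=r(x)$, and so $u\leq x\leq v$ for all $x$.
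\end{proof}

\begin{lemma}\label{theta}
There is a finite set $\Theta$ of equations that holds at $\iota$ in every $F[D]$ and has the following property. If $L$ is subdirectly irreducible and $\Theta$ holds at some $\ph$ in $L$, then $L\cong F[D]$ for some $\Gamma$-lattice $D$.
\end{lemma}
\begin{proof}
Let $\Theta$ consist of equations expressing these conditions.
\begin{enumerate}[(a)]
\item $z_0\leq x\leq z_1$, and the terms $0_a,1_a$ satisfy the join and meet tables of the corresponding elements of $K$.
\item For each $a\in F$, the pair $(z_0,\chi_a(y))$ is a switch.
\item $\bigvee_{a\in F}(\chi_a(y)\land0_a)\leq y\leq\bigvee_{a\in F}(\chi_a(y)\land1_a)$.
\item For $c\in C$ the interval $[0_c,1_c]$ is distributive. For $c<d$ in $C$, the maps $x\mapsto x\lor0_d$ and $y\mapsto y\land1_c$ are mutually inverse between $[0_c,1_c]$ and $[0_d,1_d]$.
\end{enumerate}
In (d), a variable ranging over $[0_c,1_c]$ is represented by $(x\lor0_c)\land1_c$. These conditions hold at $\iota$ in $F[D]$. This is by Lemma \ref{switch} for (b) and by \eqref{transport} for (d), while the outer terms of (c) have the values $0_{\pi y}$ and $1_{\pi y}$.

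Now let $\Theta$ hold at $\ph$ in a subdirectly irreducible $L$, and evaluate all terms at $\ph$. By (a), $L$ has bounds $0\ne1$, and $\ph$ extends to a homomorphism $K\to L$ that preserves the bounds. Put $L_a=[0_a,1_a]$. If $a\nleqslant b$, then $\chi_a(0_a)=1$ and $\chi_a(1_b)=0$ in $K$, hence in $L$. Since terms are isotone, this gives $0_a\nleqslant1_b$. So the intervals $L_a$ are pairwise disjoint, and a member of $L_a$ can be below a member of $L_b$ only when $a\leq b$.

Take any $y\in L$. By (b) and Lemma \ref{switch}, each $\chi_a(y)$ is $0$ or $1$. Let $b$ be the join in $F$ of those $a$ for which it is $1$. Then (c) gives $0_b\leq y\leq1_b$. Thus the intervals $L_a$ partition $L$. They are singletons for $a\in B$.

If $a<b$ and $a,b$ are not both in $C$, then $1_a\leq0_b$, so all of $L_a$ is below all of $L_b$. If $c<d$ in $C$, then for $x\in L_c$ and $y\in L_d$ we have $x\leq y$ iff $x\lor0_d\leq y$, and by (d) the map $x\mapsto x\lor0_d$ is an isomorphism $L_c\to L_d$. Let $D=L_h$, and use these isomorphisms along the spanning tree of $C$ to identify each $L_c$ with $D$. The remaining edge $p_{i0}<\ell_{i0}$ then gives an automorphism of $D$, which we take as the action of $\sg_i$. With these identifications, the order of $L$ is exactly that of $F[D]$.
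\end{proof}

From now on $u,v$ are the terms of Lemma \ref{uv}, and $r(x)$ is the term $(x\lor u)\land v$. The \emph{relativisation} of an equation $s=t$ is the identity $r(s)=r(t)$. In $F[D]$, the map $r$ is the identity at $\iota$ and is constant at every other assignment. Hence
\begin{equation}\label{rel}
F[D]\text{ satisfies }r(s)=r(t)\quad\text{iff}\quad s=t\text{ holds at $\iota$ in }F[D].
\end{equation}

\begin{theorem}\label{basis}
The variety $\sU$ has a finite basis $\Sigma$. Each subdirectly irreducible member of $\sU$ either belongs to $\sK$ or is isomorphic to some $F[D]$.
\end{theorem}
\begin{proof}
First we show that the subvariety of $\sU$ defined by $u=v$ is included in $\sK$. Let $L$ be a subdirectly irreducible member of it. By J\'onsson's Lemma, $L$ is a homomorphic image of a sublattice $S$ of some $F[D]$. If $\pi[S]=F$, then $B\sub S$, and the homomorphism identifies the bounds $u(\iota)$ and $v(\iota)$ of $S$, making $L$ trivial. So $\pi[S]\ne F$, and $L\in\sK$ by Theorem \ref{untwist}.

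Now $\sK$ is finitely based, as is the variety of any finite lattice \cite{mcke70}. So by compactness there is a finite set $\Sigma_0$ of identities of $\sU$ such that every lattice satisfying $\Sigma_0$ and $u=v$ is in $\sK$. Let $\Sigma$ consist of $\Sigma_0$, the identities stating that $(u,v)$ is a switch, and the relativisations of the members of $\Theta$. Every $F[D]$ satisfies $\Sigma$, by Lemmas \ref{uv}--\ref{theta} and \eqref{rel}.

Let $L$ be a subdirectly irreducible lattice satisfying $\Sigma$. If it satisfies $u=v$, then $L\in\sK$. Otherwise there is a $\ph$ with $u(\ph)\ne v(\ph)$, and by Lemma \ref{switch} these two elements are the bounds of $L$. Then $r$ is the identity at $\ph$, so $\Theta$ holds at $\ph$, and $L\cong F[D]$ for some $D$ by Lemma \ref{theta}. In either case $L\in\sU$. This proves both assertions.
\end{proof}

\section{An interval of varieties}

We translate each term $t$ for $\Gamma$-lattices into a lattice term $t^\sharp$ that involves the parameters. Put $x^\sharp=(x\lor0_h)\land1_h$ for a variable $x$, put $0^\sharp=0_h$ and $1^\sharp=1_h$, and let $\sharp$ commute with $\land$ and $\lor$. To form $(\sg_it)^\sharp$, start with $t^\sharp$ and follow the closed walk
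$$
h,\ p_{i0},\ \ell_{i0},\ p_{i1},\ \dots,\ \ell_{i8},\ p_{i0},\ h,
$$
taking the meet with $1_c$ on arriving at a point $c$, and the join with $0_d$ on arriving at a line $d$. For $(\sg_i\inv t)^\sharp$, use the reverse walk.

Evaluate the parameters at $\iota$ in $F[D]$. Then $x^\sharp$ ranges over the whole fibre $\{h\}\times D$, and by \eqref{transport} the displayed walk sends $(h,\xi)$ to $(h,\sg_i\xi)$. So $t^\sharp$ computes $t$ in this fibre. If $\ep$ is the identity $s=t$, let $\ep^\sharp$ be $r(s^\sharp)=r(t^\sharp)$. This is computable from $\ep$, and by \eqref{rel},
\begin{equation}\label{sharp}
F[D]\text{ satisfies }\ep^\sharp\quad\text{iff}\quad D\text{ satisfies }\ep.
\end{equation}
For a non-trivial variety $\sA$ of $\Gamma$-lattices, let $\sA^\sharp$ be the lattice variety generated by $\{F[D]:D\in\sA\}$.

\begin{theorem}\label{interval}
The map $\sA\mapsto\sA^\sharp$ is an isomorphism from the lattice of non-trivial varieties of\/ $\Gamma$-lattices onto the interval $[\sK,\sU]$ of $\Lambda$. Moreover:
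\begin{enumerate}[\rm(1)]
\item $F[D]\in\sA^\sharp$ iff $D\in\sA$;
\item $\Var(D)^\sharp=\Var(F[D])$ for non-trivial $D$, and in particular $\sT^\sharp=\sK$;
\item if $\Phi$ is a basis for $\sA$, then $\Sigma\cup\{\ep^\sharp:\ep\in\Phi\}$ is a basis for $\sA^\sharp$;
\item $\sA^\sharp$ is finitely based iff $\sA$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\sK\sub\sA^\sharp\sub\sU$, as $\two\in\sA$. By \eqref{sharp}, $\sA^\sharp$ satisfies the translations of the identities of $\sA$, and (1) follows. Hence $\sA\sub\sB$ iff $\sA^\sharp\sub\sB^\sharp$.

For surjectivity, take $\sV\in[\sK,\sU]$ and put $\sA=\{D:F[D]\in\sV\}$. This class contains $\two$ and is closed under subalgebras, homomorphic images and products, so it is a non-trivial variety, with $\sA^\sharp\sub\sV$. By Theorem \ref{basis}, a subdirectly irreducible member of $\sV$ is either in $\sK$ or isomorphic to some $F[D]$, and then $D\in\sA$. So $\sV=\sA^\sharp$. Applying this to $\sV=\Var(F[D])$ gives $\Var(D)^\sharp\sub\sV$, which proves (2).

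The identities in (3) hold in $\sA^\sharp$. A subdirectly irreducible model of them is either in $\sK$ or isomorphic to some $F[D]$ with $D$ satisfying $\Phi$, so it is in $\sA^\sharp$. This proves (3), and one direction of (4). If $\sA^\sharp$ is finitely based, then by compactness it is defined by $\Sigma$ and the translations of some finite $\Phi_0\sub\Phi$. By (3) and the injectivity of $\sharp$, the set $\Phi_0$ defines $\sA$.
\end{proof}

\section{Varieties of finite height}

In this section $k=3$, so $K$ has 194 elements. By Theorem \ref{interval}, if $\sA$ covers $\sT$ then $\sA^\sharp$ covers $\sK$. Every cover of $\sK$ has finite height. Indeed $\sK$ has finitely many subvarieties, and by the distributivity of $\Lambda$ a subvariety of a cover is determined by its meet and join with $\sK$.

For an irrational number $\theta>0$, let $W_\theta$ be the subgroup $\ZZ+\ZZ\theta$ of the real line with its usual order. Make it a frame by putting
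$$
\sg_0w=w+1,\qquad\sg_1w=w+\theta,\qquad\sg_2w=w.
$$
Let $\sV_\theta$ be the lattice variety generated by $P(F,W_\theta)^+\cong F[W_\theta^+]$. Since $W_\theta^+$ is a chain, this lattice has finite width.

\begin{theorem}\label{covers}
The varieties $\sV_\theta$ are pairwise distinct covers of $\sK$, so $\sK$ has $2^{\aleph_0}$ covers. Each $\sV_\theta$ has finite height and is not finitely based. If $\theta$ is not computable, then the equational theory of $\sV_\theta$ is undecidable.
\end{theorem}
\begin{proof}
Let $\ep_{ij}$ be the inequality $\sg_0^i\sg_1^jx\leq x$, for $i,j\in\ZZ$. Translation by a number sends every upset of $W_\theta$ into itself exactly when that number is non-negative. So
\begin{equation}\label{slope}
W_\theta^+\text{ satisfies }\ep_{ij}\quad\text{iff}\quad i+j\theta\geq0.
\end{equation}
Let $\sB_\theta$ be the variety defined by the set $\Phi_\theta$ consisting of $\sg_2x=x$, $\sg_0\sg_1x=\sg_1\sg_0x$, and all $\ep_{ij}$ with $i+j\theta>0$. Then $W_\theta^+\in\sB_\theta\setminus\sT$.

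Take a non-trivial $D\in\sB_\theta$ and a prime filter $w$ of $D$. Since $\theta$ is irrational,
$$
i+j\theta\ \mapsto\ \sg_0^i\sg_1^jw
$$
is a well defined equivariant map from $W_\theta$ onto the orbit of $w$. It is isotone. For if $i+j\theta>0$ and $g=\sg_0^i\sg_1^j$, then $x\leq g\inv x$ for all $x\in D$, so every prime filter $w'$ has $w'\sub gw'$. The elements sent to $w$ therefore form a convex subgroup of $W_\theta$. By the Archimedean property, this subgroup is either $W_\theta$ or $\{0\}$. In the first case the orbit is a single point. In the second the map is an isotone bijection from a chain, hence an isomorphism of frames.

By Lemma \ref{orbit}, $\Var(D)$ is thus either $\sT$ or $\Var(W_\theta^+)$. It follows that $\sB_\theta=\Var(W_\theta^+)$ and that this variety covers $\sT$. By Theorem \ref{interval}, $\sV_\theta=\sB_\theta^\sharp$ covers $\sK$, and so has finite height.

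By \eqref{slope} and \eqref{sharp}, $\sV_\theta$ satisfies $\ep_{ij}^\sharp$ iff $i+j\theta\geq0$. Hence $\theta$ can be computed from the equational theory of $\sV_\theta$. This shows that the varieties are distinct, and gives the last assertion.

Finally, \eqref{slope} shows that any finite subset of $\Phi_\theta$ holds in $W_{\theta'}^+$ for all irrational $\theta'$ close enough to $\theta$, whereas $\Phi_\theta$ itself fails there when $\theta'\ne\theta$. By compactness $\sB_\theta$ is not finitely based, and by Theorem \ref{interval}(4) neither is $\sV_\theta$.
\end{proof}

That answers (Q1) and (Q3). For (Q2) we use the theorem that every countable group embeds into a simple group with two generators \cite{schu76}.

\begin{theorem}\label{width}
There is a cover of $\sK$ that is not generated by any lattice of finite width.
\end{theorem}
\begin{proof}
Let $G$ be a simple quotient of $\Gamma$ containing a copy $Z$ of the Pr\"ufer $2$-group. The variety $\sA_G$ properly includes $\sT$. As $\sT$ is finitely based, compactness shows that the intersection of a chain of varieties properly including $\sT$ also properly includes it. So by Zorn's Lemma there is a cover $\sB$ of $\sT$ with $\sB\sub\sA_G$. Then $\sB^\sharp$ covers $\sK$.

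Take a subdirectly irreducible member of $\sB^\sharp$ that is not in $\sK$. By Theorems \ref{basis} and \ref{interval} it is isomorphic to $F[D]$ for some $D\in\sB\setminus\sT$. Since $G$ is simple, it acts faithfully on $D$. Choose $x\in D$ that is moved by the element of order two in $Z$. That element belongs to every non-trivial subgroup of $Z$, so the orbit $Zx$ is infinite. It is an antichain, because all elements of $Z$ have finite order. Thus $F[D]$ has an infinite antichain.

But for finite $n$, having width at most $n$ is preserved by ultrapowers, sublattices and homomorphic images. By J\'onsson's Lemma, $F[D]$ does not belong to the variety generated by any lattice of finite width.
\end{proof}

\section{Undecidability and independent bases}

Theorem \ref{covers} already rules out an effective listing of the covers of $\sK$. We now show that, even among finitely based varieties, these covers cannot be recognised. We keep $k=3$.

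Fix a finitely presented group $H_0$ with unsolvable word problem. We use the two-generator form of the Adian--Rabin construction \cite[Section 3]{mill92}. From any word $w$ in the generators of $H_0$, it computes a finite presentation on two generators of a group $G_w$, which is trivial if $w=1$ in $H_0$, and contains a copy of $H_0$ otherwise.

\begin{theorem}\label{undec}
For each of the following properties, there is no algorithm that decides whether the lattice variety defined by a given identity has that property.
\begin{enumerate}[\rm(1)]
\item It is equal to $\sK$.
\item It is a cover of $\sK$.
\item It is finitely generated.
\item It has finite height.
\item It is locally finite.
\end{enumerate}
\end{theorem}
\begin{proof}
Finitely many lattice identities $s_i=t_i$, written in disjoint sets of variables, are together equivalent to $\bigwedge s_i=\bigwedge t_i$. To recover $s_i=t_i$, substitute $s_i\lor t_i$ for the variables of the other identities. So by Theorem \ref{interval}(3), from a finite presentation of a quotient $G$ of $\Gamma$ we can compute one identity that defines $\sA_G^\sharp$.

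For (1), present $G_w$ on $\sg_0,\sg_1$ and add the relator $\sg_2$. Then $\sA_{G_w}^\sharp=\sK$ iff $w=1$.

For the rest, let $G=G_w\times\ZZ_2$, with $\sg_2$ generating the second factor. Suppose that $w=1$, so $G=\ZZ_2$. An orbit of prime filters of a member of $\sA_G$ is then a point or a two-element antichain. By Lemma \ref{orbit}, $\sA_G=\Var(G^+)$ and this variety covers $\sT$. So $\sA_G^\sharp$ covers $\sK$ and is generated by the finite lattice $F[G^+]$. It therefore has all of the properties (2)--(5).

Suppose that $w\ne1$. Then $G$ is finitely presented and has unsolvable word problem. By a standard argument of Kuznetsov, it has infinitely many normal subgroups. For otherwise we could fix finitely many non-identity elements, one from each non-trivial normal subgroup. An element would differ from $1$ iff its normal closure contained one of them, and this is a recursively enumerable condition, so the word problem would be solvable.

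The quotients of $G$ thus give infinitely many varieties between $\sK$ and $\sA_G^\sharp$, and (2), (3) and (4) fail. Also $G$ is infinite, and in $F[G^+]$ the sublattice generated by $B$ and $(h,\{1\})$ contains $(h,\{g\})$ for every $g\in G$, by \eqref{transport}. So (5) fails.
\end{proof}

A basis of identities is \emph{independent} if no member follows from the others. Varieties with no independent basis are known for other kinds of algebra, such as lattice-ordered groups \cite{medv82}. To obtain a variety of lattices we use Abels' finitely presented group whose centre is the additive group $\ZZ[1/p]$, for a prime $p$ \cite{abel79}. Factoring out the subgroup $\ZZ$ gives a finitely presented group $H$ with a central Pr\"ufer subgroup $Z$. Here $Z$ is the union of a chain of subgroups $Z_j$ of order $p^j$, for $j\geq0$, and these are its only proper subgroups. We now take $k$ large enough that $H$ is a quotient of $\Gamma$.

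\begin{theorem}\label{indep}
The lattice variety $\sA_{H/Z}^\sharp$ has no independent basis.
\end{theorem}
\begin{proof}
Write $\sA=\sA_{H/Z}$ and $\sA_j=\sA_{H/Z_j}$. The $\sA_j$ form a strictly decreasing chain with intersection $\sA$. So $\sA$ and $\sA^\sharp$ are not finitely based, while $\sA_0$ and $\sA_0^\sharp$ are. We first prove that for any variety $\sB$,
\begin{equation}\label{nocover}
\sA\subsetneq\sB\sub\sA_0\quad\text{implies}\quad\sB\cap\sA_j\ne\sA\text{ for all }j.
\end{equation}
Some $D\in\sB$ has a prime filter $w$ that is moved by $Z$. The stabiliser of $w$ in $Z$ is finite, so $Zw$ is infinite. Let $W$ be the $\Gamma$-orbit of $w$. Then $W^+\in\sB$ by Lemma \ref{orbit}. Let $W'$ be the set of $Z_j$-orbits of $W$, with $Z_jw_1\qo Z_jw_2$ iff $gw_1\sub w_2$ for some $g\in Z_j$. This is a partial order since $Z_j$ is finite, and $H$ acts on it since $Z_j$ is central. The quotient map is isotone and equivariant, so $(W')^+$ embeds into $W^+$. Now $Z_j$ acts trivially on $W'$, but $Z$ does not, as $Zw$ is infinite. Hence $(W')^+$ is in $\sB\cap\sA_j$ and not in $\sA$. This proves \eqref{nocover}.

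Suppose that $\Xi$ is an independent basis for $\sA^\sharp$. It is infinite, and some finite $\Xi_0\sub\Xi$ implies the identities of $\sA_0^\sharp$. Choose $\ep\in\Xi\setminus\Xi_0$. By Theorem \ref{interval}, $\Xi\setminus\{\ep\}$ defines $\sB^\sharp$ for some $\sB$ with $\sA\subsetneq\sB\sub\sA_0$. The varieties $(\sB\cap\sA_j)^\sharp$ form a chain whose intersection $\sA^\sharp$ satisfies $\ep$. By compactness one of them satisfies $\ep$, hence all of $\Xi$, and so equals $\sA^\sharp$. This contradicts \eqref{nocover}.
\end{proof}

\section{Further studies}

Two matters are left open. The first is the finite height conjecture for \emph{modular} lattices. Our examples are not modular: if $c\in C$ is a point and $\ell\in B$ is a line not through it, then $0,0_c,1_c,\ell,1$ form a pentagon in $K$. This is closely tied to the method. The fibres over $B$ are singletons, so a sublattice that projects onto $F$ is forced to contain $B$, and with it the whole group action. In a modular lattice, a congruence that collapses one prime quotient must collapse all those projective to it, so a non-trivial inflation of a finite simple lattice cannot be confined to a part of it in this way.

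The second concerns size. We made no attempt to minimise $K$, and we have described only those covers of $\sK$ that lie inside $\sU$. It would be interesting to know the smallest lattice whose variety has uncountably many covers, and whether it is decidable, given a finite lattice, that its variety has only finitely many.

\end{document}
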